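# Screening Forecasters over Time: One Prediction vs. Randomized Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much does an employer lose by judging a forecaster on one prediction? In the dynamic screening model of Deb, Pai and Said (2018), a single, optimally timed prediction is the best deterministic mechanism, but the best randomized mechanism is unknown for general horizons. We prove that a single prediction always earns at least 2/5 of the payoff of every randomized dynamic mechanism. The guarantee is uniform in the horizon, the forecasters' abilities and the noise in the outcome. No such guarantee can exceed 2/3. A constant guarantee also holds with any finite number of ability levels, using a date that depends only on the horizon and the hiring threshold. The proof shows that a weaker forecaster can counterfeit a stronger forecaster's signals in real time, with an error that stays bounded as the horizon grows.

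**Keywords—** Forecasting, dynamic mechanism design without transfers, randomization, approximation.

**JEL—** C53, D82, D83

## 1 Introduction

### 1.1 Overview

This paper bounds the value of elaborate evaluation schemes for forecasters. An employer wants to hire a forecaster only if he is able. She can question him repeatedly before an election and compare his answers with the result. He wants the job whatever his ability, and he answers accordingly.

Deb, Pai and Said (2018) introduced this problem and solved it for deterministic hiring rules. The employer should ask for one prediction on a well-chosen date and hire the forecaster if it comes true. They also showed that randomization can do better, already with three periods. To our knowledge, the optimal randomized mechanism has not been found for general horizons, and no horizon-free bound on its advantage was known. Their simple rule might therefore have captured a vanishing share of the attainable payoff.

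We rule this out. The worst-case ratio between the optimal randomized and deterministic payoffs is a constant between 3/2 and 5/2. We do not identify the exact constant or the exactly optimal mechanism.

### 1.2 Model Summary

A binary state is drawn once. In each of $T$ periods, the agent privately sees a binary signal whose accuracy depends on his privately known ability. He is equally likely to be good or bad. The principal gains one unit from hiring a good agent and loses one from hiring a bad agent. She commits to a mechanism, observes a noisy public outcome after period $T$, and then decides whether to hire. There are no transfers.

### 1.3 Results and Intuition

Theorem 1 limits how fast the hiring probability can rise with ability in any mechanism. Theorem 2 compares this limit with the performance of one prediction and obtains the 2/5 guarantee. Theorem 3 constructs randomized mechanisms whose advantage approaches 3/2. Theorem 4 treats many ability levels.

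The usual benchmark, in which the principal sees the signals, is of no use here. With a long horizon, she could then distinguish almost identical abilities nearly perfectly. A useful bound must account for the bad agent's opportunities to lie. His best response is hard to describe, since it depends on both his true history and his reported history.

We instead give him one way of lying that works against every mechanism. He relabels a few signals so that his stream has exactly the distribution of a better agent's stream. The principal can then detect him only through the stream's correlation with the outcome. Every relabeling distorts that correlation and affects later relabelings. A potential function shows that these distortions have a bounded total.

### 1.4 Related Literature

The closest work is Deb, Pai and Said (2018), to whom the model and the prediction mechanism are due. Foster and Vohra (1998) and Sandroni (2003) show how uninformed experts can pass statistical tests. Ottaviani and Sørensen (2006) study strategic forecasting in contests and under reputational concerns. Azar, Ban and Mansour (2016) study when an expert should speak under a given scoring rule. Our comparison of simple and optimal mechanisms is in the spirit of Hartline and Roughgarden (2009).

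The proof uses several established ideas. Bounding payoffs by simulating one experiment from another is the elementary direction of Le Cam's (1964) randomization criterion; Greenshtein (1996) compares sequential experiments. Our relabeling is a version of the Knothe–Rosenblatt coupling (Rosenblatt, 1952; Backhoff et al., 2017). Related couplings underlie the envelope formulas of Eső and Szentes (2007) and Pavan, Segal and Toikka (2014). Controlling a martingale by a special function is the method of Burkholder (1984). Our contribution is the horizon-free estimate and its consequences for screening.

## 2 Model

### 2.1 Information

The state $\omega$ is uniform on $\{-1,1\}$. An agent of ability $\theta\in[0,1]$ observes $s_t\in\{-1,1\}$ in periods $t=1,\dots,T$. After period $T$, an outcome $y\in\{-1,1\}$ becomes public. Given $\omega$, the signals and the outcome are independent, with

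$$
\Pr[s_t=\omega]=\frac{1+\theta}{2},\qquad \Pr[y=\omega]=\frac{1+\kappa}{2},\qquad \kappa\in(0,1].
$$

The agent knows his ability, which is independent of the state. It is $b$ or $g$ with equal probability, where $0\le b<g\le1$.

For a signal history $h$ of length $t$, let

$$
P_\theta(h)=\Pr[(s_1,\dots,s_t)=h],\qquad N_\theta(h)=\mathbf E\big[\omega\,\mathbf 1\{(s_1,\dots,s_t)=h\}\big].
$$

Thus $N_\theta/P_\theta$ is the posterior mean of the state. At the empty history, $P_\theta=1$ and $N_\theta=0$. For $\sigma\in\{-1,1\}$,

$$
P_\theta(h\sigma)=\frac{P_\theta(h)+\sigma\theta N_\theta(h)}2,\qquad
N_\theta(h\sigma)=\frac{N_\theta(h)+\sigma\theta P_\theta(h)}2. \tag{1}
$$

### 2.2 Mechanisms

A mechanism specifies finite message sets for periods $0,1,\dots,T$. In each period the agent sends a message, and the principal may reply. After observing $y$, she decides whether to hire. Her replies and her decision may depend on the whole record and on private coins. She commits to these rules in advance.

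The agent maximizes his probability of being hired. Let $V(\theta)$ be this maximum for ability $\theta$. It is defined for every $\theta\in[0,1]$, including abilities that do not occur. The principal's payoff is $\frac12(V(g)-V(b))$. We normalize it and call

$$
\Gamma(b,g)=\frac2\kappa\big(V(g)-V(b)\big)
$$

the *screening gap* of the mechanism.

### 2.3 Prediction Mechanisms

**Definition 1 (Prediction Mechanism).** The period-$t$ prediction mechanism asks the agent to name an outcome in period $t$ and hires him exactly when he is right.

The agent optimally follows the majority of his signals. He is hired with probability $\frac12(1+\kappa M_t(\theta))$, where

$$
M_t(\theta)=\sum_{h\in\{-1,1\}^t}|N_\theta(h)|.
$$

The best screening gap among prediction mechanisms is therefore

$$
\Gamma^{\mathrm P}(b,g)=\max_{1\le t\le T}\big(M_t(g)-M_t(b)\big).
$$

Deb, Pai and Said (2018) prove that a prediction mechanism is optimal among deterministic mechanisms in this model. We use that fact only to interpret our results.

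Write

$$
c_k=(2k+1)\binom{2k}{k}4^{-k},\qquad H_k(z)=c_k(1-z)^k,\qquad K=\left\lfloor\frac{T-1}2\right\rfloor,
$$

with $H_0\equiv1$. The next lemma collects elementary facts about majorities. Proofs omitted from the text are in the Appendix.

**Lemma 1 (Accuracy of a Prediction).** *For every $k\ge0$, we have $M_{2k+2}=M_{2k+1}$, $M_{2k+1}(0)=0$ and $M_{2k+1}'(\theta)=H_k(\theta^2)$. Moreover,*

$$
H_{k+1}(z)=\frac{2k+3}{2k+2}(1-z)H_k(z), \tag{2}
$$

*and*

$$
c_k^2\ge1+\frac{5k}4,\qquad H_k(z)^2\ge\frac{1+5k/4}{e}\quad\text{for }0\le z\le\frac1{2k+1}. \tag{3}
$$

**Main Question:** *Is the screening gap of every mechanism at most a universal constant times $\Gamma^{\mathrm P}$?*

## 3 The Structure of Imitation

### 3.1 Reducing Strategies to Counterfeit Signals

A *counterfeit* of ability $\theta$ is a sequence $\tilde s=(\tilde s_1,\dots,\tilde s_T)$ with distribution $P_\theta$, where each $\tilde s_t$ is computed from the agent's first $t$ signals and private coins. Only the unconditional distribution must match. The relation to the state is recorded by

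$$
\tilde N(h)=\mathbf E\big[\omega\,\mathbf 1\{(\tilde s_1,\dots,\tilde s_t)=h\}\big].
$$

**Lemma 2 (Counterfeits Bound the Gap).** *If an agent of ability $\theta'$ can produce a counterfeit of ability $\theta$, then in every mechanism*

$$
V(\theta)-V(\theta')\le\frac\kappa2\sum_{h\in\{-1,1\}^T}\big|N_\theta(h)-\tilde N(h)\big|.
$$

*Proof.* Fix an optimal strategy for ability $\theta$. Let $x(h,y)\in[0,1]$ be the hiring probability when this strategy is fed the sequence $h$ and the outcome is $y$. Ability $\theta'$ can feed the strategy his counterfeit, because each entry is available on time.

The pair $(h,y)$ has probability $\frac12(P_\theta(h)+\kappa yN_\theta(h))$ under the true signals of ability $\theta$. It has probability $\frac12(P_\theta(h)+\kappa y\tilde N(h))$ under the counterfeit. Hence

$$
V(\theta)-V(\theta')\le\frac\kappa2\sum_h\big(N_\theta(h)-\tilde N(h)\big)\big(x(h,1)-x(h,-1)\big),
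$$

and the last factor has absolute value at most one. ∎

The bad agent can always draw a counterfeit from his coins alone, so that $\tilde N=0$. This gives

$$
\Gamma(b,g)\le M_T(g)\le\min\{1,c_Kg\}. \tag{4}
$$

This bound will suffice when abilities are far apart.

### 3.2 The Marginal Value of Ability

When abilities are close, the counterfeit must retain almost all of the agent's information.

**Theorem 1 (Marginal Value of Ability).** *For every mechanism and all $0\le b<g\le1$,*

$$
\Gamma(b,g)\le\int_b^g\psi_T(\theta)\,d\theta,\qquad\text{where}\quad
\psi_T(\theta)=\min\left\{\sqrt T,\ \sqrt{1+\theta^{-2}}\right\}.
$$

In particular, $V(g)-V(b)\le\frac{\kappa}{\sqrt2}\ln(g/b)$ for $b>0$, at every horizon. The proof, in Appendix B, has two steps.

**Step One: Relabeling signals.** An agent of ability $\theta-\varepsilon$ compares two probabilities after each counterfeit history. One is the probability that his next signal is positive. The other is the corresponding probability for ability $\theta$. He relabels just enough signals to make them equal. To first order, the resulting error is $\tilde N(h)-N_\theta(h)=\varepsilon n(h)$, where $n$ obeys a simple recursion.

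**Step Two: Bounding the accumulated error.** An error already present affects the amount of relabeling in every later period. We therefore combine the current error and the remaining uncertainty in one potential,

$$
\sqrt{n(h)^2+C\big(P_\theta(h)^2-N_\theta(h)^2\big)}.
$$

For a suitable coefficient $C$, the potentials of the two successors of a history sum to at most its own potential. The total error at the horizon is thus bounded by the total potential after the first period.

## 4 Approximate Optimality of a Single Prediction

We now answer the main question.

**Theorem 2 (One Prediction Earns Two Fifths).** *For every $T\ge1$, $\kappa\in(0,1]$ and $0\le b<g\le1$, every mechanism satisfies*

$$
\Gamma^{\mathrm P}(b,g)\ge\frac25\,\Gamma(b,g).
$$

*Thus the best prediction mechanism earns at least $2/5$ of the principal's payoff from any randomized dynamic mechanism.*

The reason is that one well-timed prediction nearly attains the slope in Theorem 1. For small $\theta$ and large $t$, Lemma 1 gives $M_t'(\theta)\approx\sqrt{2t/\pi}\,e^{-t\theta^2/2}$. At $t\approx\min\{T,\theta^{-2}\}$, this is a constant fraction of $\psi_T(\theta)$.

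One date works throughout an interval of abilities whose endpoints are within a factor $e$. If the abilities are further apart, the subinterval $[g/e,g]$ already yields a constant fraction of (4). Appendix C supplies the exact estimates.

## 5 Gains from Randomization

A prediction mechanism extracts nothing from an agent whose evidence is tied on the appointed date. Giving him more time helps both types. With randomization, the principal can charge for that time at a rate that only the good type strictly wants to pay.

**Definition 2 (Declining-Offer Mechanism).** Let $T=2J$ and $\rho=1/(1+\kappa b)$. The agent makes one prediction in an even period of his choice. If he predicts in period $2j$, he is hired with probability $\rho^{j-1}$ when right and is not hired when wrong.

**Theorem 3 (The Guarantee Cannot Exceed Two Thirds).** *If $b\ge1/\sqrt3$, the declining-offer mechanism satisfies*

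$$
\frac{\Gamma(b,g)}{\Gamma^{\mathrm P}(b,g)}\ge\sum_{j=0}^{J-1}\left(\frac{1-g^2}{2(1+\kappa b)}\right)^j.
$$

*At $b=1/\sqrt3$, the right-hand side tends to $3/2$ as $g\downarrow b$, $\kappa\downarrow0$ and $J\to\infty$.*

The rate $\rho$ leaves a bad agent with tied evidence indifferent between guessing and waiting. His payoff is the same as under an immediate prediction. The good agent gains at every tie, and these gains form the geometric sum. The proof is in Appendix D.

## 6 Additional Observations and Final Thoughts

### 6.1 Many Ability Levels

Let ability have any finitely supported distribution $\pi$, and let hiring ability $\theta$ be worth $u(\theta)$. Suppose there is a threshold $\theta^*\in[0,1]$ with $u\le0$ below it and $u\ge0$ above it. As in the two-type model, suppose the principal is initially indifferent about hiring: $\sum_\theta\pi(\theta)u(\theta)=0$. Her payoff from a mechanism is $\sum_\theta\pi(\theta)u(\theta)V(\theta)$.

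**Theorem 4 (One Date for Every Ability Distribution).** *Let $k$ be the largest integer in $\{0,\dots,K\}$ with $(2k+1)(\theta^*)^2\le4/9$, and let $k=0$ if there is none. The period-$(2k+1)$ prediction mechanism earns at least $1/9$ of the payoff of every mechanism.*

The date depends only on $T$ and $\theta^*$, although the competing mechanism may be tailored to $\pi$, $u$ and $\kappa$. The proof is in Appendix E.

### 6.2 Unequal Stakes

Initial indifference cannot simply be dropped. Take $1/\sqrt3\le b<g<1$ and $J\ge2$, and let the loss from hiring the bad type be $(1+\kappa g)/(1+\kappa b)$. The period-1 prediction then earns zero.

By Appendix D, later predictions have weakly smaller gaps. They also hire the bad type weakly more often, so they earn at most zero. The declining-offer mechanism raises $V(g)$ without raising $V(b)$, and so earns a positive payoff. No multiplicative guarantee for prediction mechanisms holds for all stakes.

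### 6.3 Final Remarks

Randomization, feedback and unlimited questioning together improve on one prediction by at most a factor of 5/2 in the model of Deb, Pai and Said. Closing the gap to the lower bound of 3/2 remains open. Our counterfeit also uses the binary structure of the signals, and it would be useful to know which other signal distributions admit a horizon-free guarantee.

## Appendix A: Prediction Mechanisms

*Proof of Lemma 1.* One more signal cannot reverse the strict majority of $2k+1$ signals. That majority therefore remains an optimal guess, and $M_{2k+2}=M_{2k+1}$. Clearly $M_{2k+1}(0)=0$.

Let $A(\alpha)$ be the probability that a majority of $2k+1$ independent signals is correct when each is correct with probability $\alpha$. Differentiating with respect to one signal's accuracy gives the probability that the others are tied. Hence

$$
A'(\alpha)=(2k+1)\binom{2k}k\alpha^k(1-\alpha)^k.
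$$

Since $M_{2k+1}(\theta)=2A(\frac{1+\theta}2)-1$, its derivative is $H_k(\theta^2)$.

We have $c_0=1$ and $c_{k+1}/c_k=(2k+3)/(2k+2)$, which gives (2). The first bound in (3) follows by induction, because

$$
(4+5k)(2k+3)^2-(9+5k)(2k+2)^2=k\ge0.
$$

For $k\ge1$ and $z\le1/(2k+1)$, we have $(1-z)^{2k}\ge(1+\frac1{2k})^{-2k}\ge1/e$. This gives the second bound, which is trivial for $k=0$. ∎

## Appendix B: The Marginal Value of Ability

We need one elementary inequality.

**Lemma 3.** *Let $n,d\in\mathbb R$, $w\ge0$ and $r\in(0,1]$. If $d^2\le r(n^2+w)$, then*

$$
\frac12\sum_{\sigma=\pm1}\sqrt{(n+\sigma d)^2+(1-r)w}\le\sqrt{n^2+w}.
$$

*Proof.* The left side is even and convex in $d$, so it is nondecreasing in $|d|$. It suffices to take $d=\sqrt r\,R$, where $R=\sqrt{n^2+w}$. Then

$$
(n+\sigma d)^2+(1-r)w=(R+\sigma\sqrt r\,n)^2.
$$

Since $R\ge\sqrt r\,|n|$, the two square roots sum to $2R$. ∎

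*Proof of Theorem 1.* Signal streams of abilities $\theta$ and $\theta'$ can be coupled, with the same state and outcome, to differ with probability at most $T|\theta-\theta'|/2$. Thus $V$ is Lipschitz and is the integral of its derivative. It suffices to prove

$$
V'(\theta)\le\frac\kappa2\psi_T(\theta)
$$

at each $\theta\in(0,1)$ where $V$ is differentiable. Fix such a $\theta$, and write $P=P_\theta$ and $N=N_\theta$. Every history has $P(h)>0$.

**Step One: Relabeling signals.** Let $\theta'=\theta-\varepsilon$ with $0<\varepsilon<\theta$. We construct a counterfeit of $\theta$ from signals of ability $\theta'$ by induction on time.

Suppose the counterfeit history $h$ has probability $P(h)$, and suppress the argument $h$. The next true signal is independent of the past given $\omega$. So the event that the counterfeit history is $h$ and the next true signal is $\sigma$ has probability $\frac12(P+\sigma\theta'\tilde N)$. The expectation of $\omega$ times its indicator is $\frac12(\tilde N+\sigma\theta'P)$.

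By (1), the shortfall in the probability of a positive signal is

$$
F=\tfrac12(\theta N-\theta'\tilde N).
$$

Put $\zeta=-1$ if $F\ge0$, and $\zeta=1$ otherwise. When the next true signal is $\zeta$, the agent reverses it with probability $2|F|/(P+\zeta\theta'\tilde N)$, using a fresh coin. He leaves the other signal unchanged. This is a valid probability, since

$$
\tfrac12(P+\zeta\theta'\tilde N)-|F|=P(h\zeta)\ge0.
$$

The two successors now have the required probabilities $P(h\sigma)$.

The relabeled mass carries the conditional mean

$$
\tilde\mu=\frac{\tilde N+\zeta\theta'P}{P+\zeta\theta'\tilde N}\in[-1,1].
$$

For either sign of $F$, it follows that

$$
\tilde N(h\sigma)=\tfrac12(\tilde N+\sigma\theta'P)+\sigma F\tilde\mu.
$$

Write $\tilde N=N+\varepsilon n_\varepsilon$, so that $F=\frac\varepsilon2(N-\theta'n_\varepsilon)$. Subtracting (1) gives the exact recursion

$$
n_\varepsilon(h\sigma)=\tfrac12\Big(n_\varepsilon+\sigma\big[-P+(N-\theta'n_\varepsilon)\tilde\mu\big]\Big),\qquad n_\varepsilon(\varnothing)=0.
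$$

By induction, $n_\varepsilon$ is bounded uniformly in $\varepsilon$. There are finitely many histories. We can therefore choose a sequence $\varepsilon\downarrow0$ along which each $\zeta(h)$ is constant and each $n_\varepsilon(h)$ converges to a limit $n(h)$. The limit satisfies

$$
n(h\sigma)=\frac{n+\sigma d}2,\qquad d=-(P-\mu N)-\theta\mu n,\qquad
\mu=\frac{N+\zeta\theta P}{P+\zeta\theta N}. \tag{5}
$$

At the empty history $d=-1$, so $n(\sigma)=-\sigma/2$. Dividing the bound of Lemma 2 by $\varepsilon$ and passing to the limit gives

$$
V'(\theta)\le\frac\kappa2\sum_{h\in\{-1,1\}^T}|n(h)|. \tag{6}
$$

**Step Two: Bounding the accumulated error.** Let $Q=P^2-N^2$. By (1),

$$
Q(h\sigma)=\frac{1-\theta^2}4\,Q(h). \tag{7}
$$

For either value of $\zeta$, the definition of $\mu$ gives

$$
P-\mu N=\frac{Q}{P+\zeta\theta N},\qquad 1-\mu^2=\frac{(1-\theta^2)Q}{(P+\zeta\theta N)^2}.
$$

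Hence $P-\mu N=\sqrt{1-\mu^2}\,\sqrt{Q/(1-\theta^2)}$. Applying the Cauchy–Schwarz inequality to the two terms of $d$ in (5), we obtain

$$
d^2\le\frac{Q}{1-\theta^2}+\theta^2n^2. \tag{8}
$$

Let $a_0=0$ and $a_j=\sum_{i=0}^{j-1}(1-\theta^2)^i$. For $j\ge1$,

$$
a_j=1+(1-\theta^2)a_{j-1},\qquad 1\le a_j\le\min\{j,\theta^{-2}\}.
$$

For a history $h$ with $j$ periods remaining, define

$$
\Phi(h)=\sqrt{n(h)^2+\frac{a_jQ(h)}{1-\theta^2}}.
$$

Suppose $j\ge1$, and set $w=a_jQ/(1-\theta^2)$ and $r=1/a_j$. Since $r\ge\theta^2$, inequality (8) gives $d^2\le r(n^2+w)$. Also $(1-r)w=a_{j-1}Q$. By (5) and (7),

$$
\Phi(h\sigma)=\tfrac12\sqrt{(n+\sigma d)^2+a_{j-1}Q}.
$$

Lemma 3 now yields $\sum_\sigma\Phi(h\sigma)\le\Phi(h)$.

At terminal histories, $\Phi=|n|$. At each of the two histories of length one, $n^2=1/4$ and $Q=(1-\theta^2)/4$. Therefore

$$
\sum_{h\in\{-1,1\}^T}|n(h)|\le\sum_{\sigma=\pm1}\Phi(\sigma)=\sqrt{1+a_{T-1}}\le\psi_T(\theta).
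$$

Together with (6), this proves the theorem. ∎

## Appendix C: Approximate Optimality

*Proof of Theorem 2.* Let $b'=\max\{b,g/e\}$, and let

$$
q=\frac{b'^2+b'g+g^2}3\in(0,1)
$$

be the mean of $\theta^2$ on $[b',g]$. Let $k$ be the largest integer in $\{0,\dots,K\}$ with $(2k+1)q\le1$. The function $H_k$ is nonnegative and convex on $[0,1]$. Lemma 1 and Jensen's inequality give

$$
\Gamma^{\mathrm P}\ge\int_{b'}^gH_k(\theta^2)\,d\theta\ge(g-b')H_k(q). \tag{9}
$$

Put $z_j=1/(2j+1)$. We always have $q\le z_k$, and $q>z_{k+1}$ if $k<K$. By (2), $H_k(z_{k+1})=H_{k+1}(z_{k+1})$. So (3) implies

$$
H_k(z_j)^2\ge\frac{1+5j/4}e\qquad\text{for }j\in\{k,k+1\}. \tag{10}
$$

**Case 1: $b\ge g/e$.** Here $b'=b$.

If $k=K$, then $T\le2k+2$. By (3),

$$
H_k(q)^2\ge\frac{k+1}e\ge\frac T{2e}\ge\frac4{25}T.
$$

Theorem 1 gives $\Gamma\le(g-b)\sqrt T$, and the claim follows from (9).

Suppose $k<K$. Since $1\le g/b\le e$,

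$$
\frac q{bg}=\frac{b/g+1+g/b}3\le\frac{e^{-1}+1+e}3<\frac{11}8.
$$

The mean of $\theta^{-2}$ on $[b,g]$ is $1/(bg)$. Theorem 1 and the Cauchy–Schwarz inequality therefore give

$$
\Gamma\le(g-b)\sqrt{1+\frac{11}{8q}}.
$$

By (9), it suffices to show that

$$
\frac{H_k(z)^2}{1+11/(8z)}\ge\frac4{25}\qquad\text{for }z\in[z_{k+1},z_k].
$$

The left side equals $c_k^2(1-z)^{2k}\,z/(z+11/8)$, which is log-concave. It is thus enough to check the endpoints. At $z_j$, the requirement is $H_k(z_j)^2\ge0.38+0.44j$. For $j=0$, the left side is $1$. For $j\ge1$, (10) bounds it below by $0.367+0.459j$, which is at least $0.38+0.44j$.

**Case 2: $b<g/e$.** Now $q=\lambda g^2$, where $\lambda=(1+e^{-1}+e^{-2})/3<0.502$. Inequality (9) reads $\Gamma^{\mathrm P}\ge G(q)$, where

$$
G(z)=(1-e^{-1})\sqrt{z/\lambda}\;H_k(z).
$$

This function is log-concave. We record two estimates.

First, (10) and the inequality $(1+5j/4)/(2j+1)\ge5/8$ give

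$$
G(z_j)\ge(1-e^{-1})\sqrt{\frac5{8e\lambda}}>0.42\qquad\text{for }j\in\{k,k+1\}. \tag{11}
$$

Second, suppose $z\le\lambda/c_k^2$. By (3),

$$
\frac{kz}{1-z}\le\frac{k\lambda}{1-\lambda+5k/4}\le\frac{4\lambda}5.
$$

Using $(1-z)^k\ge\exp(-kz/(1-z))$, we obtain

$$
G(z)\ge(1-e^{-1})e^{-4\lambda/5}\,c_k\sqrt{z/\lambda}\ge0.42\,c_k\sqrt{z/\lambda}. \tag{12}
$$

There are three possibilities.

- If $k<K$, then $q\in[z_{k+1},z_k]$. Log-concavity and (11) give $G(q)\ge0.42$.
- If $k=K$ and $c_Kg\le1$, then (12) gives $G(q)\ge0.42\,c_Kg$.
- If $k=K$ and $c_Kg>1$, then $q\in[\lambda/c_k^2,z_k]$. By (11) and (12), $G\ge0.42$ at both endpoints. Hence $G(q)\ge0.42$.

In each case, (4) gives $\Gamma^{\mathrm P}\ge0.42\min\{1,c_Kg\}\ge\frac25\Gamma$. ∎

## Appendix D: Gains from Randomization

*Proof of Theorem 3.* For $\theta^2\ge1/3$, equation (2) shows that $H_k(\theta^2)$ is nonincreasing in $k$. The period-1 prediction therefore has the largest gap, and $\Gamma^{\mathrm P}=g-b$.

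Consider the declining-offer mechanism. Let $m_t$ be the agent's posterior mean of $\omega$ after $t$ signals. Predicting optimally in period $2j$ is worth

$$
Y_j=\rho^{j-1}\,\frac{1+\kappa|m_{2j}|}2.
$$

In an even period, the signals are either tied or one side leads by at least two. In the second case, two more signals cannot reverse the lead, so the conditional expectation of $|m_{2j+2}|$ is $|m_{2j}|$. In the first case, $m_{2j}=0$ and that conditional expectation is $M_2(\theta)=\theta$.

Since $\rho\le1$ and $\rho(1+\kappa b)=1$, the sequence $(Y_j)$ is a supermartingale for the bad type. Thus

$$
V(b)=\mathbf E[Y_1]=\frac{1+\kappa b}2.
$$

Let the good type predict in the first even period without a tie, or in period $2J$ if there is none. Each pair of his signals is tied with probability $\tau=(1-g^2)/2$ in either state. So he waits beyond period $2j$ with probability $\tau^j$, for $j<J$. On that event, the expected increment of $Y$ is

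$$
\rho^{j-1}\,\frac{\rho(1+\kappa g)-1}2=\rho^j\,\frac{\kappa(g-b)}2.
$$

Summing these increments gives

$$
V(g)\ge\frac{1+\kappa g}2+\frac{\kappa(g-b)}2\sum_{j=1}^{J-1}(\tau\rho)^j.
$$

Hence $\Gamma\ge(g-b)\sum_{j=0}^{J-1}(\tau\rho)^j$. In the stated limit, $\tau\rho\to1/3$ and the sum tends to $3/2$. ∎

## Appendix E: Many Ability Levels

*Proof of Theorem 4.* Let $Z$ be the sum of $\pi(\theta)u(\theta)$ over abilities with $u(\theta)>0$. If $Z=0$, every mechanism earns zero. Otherwise, initial indifference lets us write the principal's payoff as

$$
\frac1Z\sum_{b:\,u(b)<0}\ \sum_{g:\,u(g)>0}\pi(b)|u(b)|\,\pi(g)u(g)\,\big(V(g)-V(b)\big).
$$

Every pair in this sum satisfies $b\le\theta^*\le g$. By (4) and Theorem 1, it suffices to prove for each such pair that

$$
D:=M_{2k+1}(g)-M_{2k+1}(b)\ge\frac19\min\left\{1,\int_b^g\psi_T\right\}.
$$

Put $\bar\theta=(2k+1)^{-1/2}$ and $L=\sqrt{(k+1)/e}$. By Lemma 1, $M_{2k+1}'\ge L$ on $[0,\bar\theta]$.

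If $g>\bar\theta$, then $k\ge1$, so the choice of $k$ gives $\theta^*\le2\bar\theta/3$. Thus

$$
D\ge\frac{L\bar\theta}3\ge\frac1{3\sqrt{2e}}>\frac19.
$$

Now suppose $g\le\bar\theta$, so that $D\ge L(g-b)$. If $k=K$, then $\psi_T\le\sqrt{2k+2}=\sqrt{2e}\,L$, which suffices. If $k<K$, then

$$
(\theta^*)^2>\frac4{9(2k+3)}\ge\frac4{27(k+1)}.
$$

When $b\le\theta^*/2$, this gives $D\ge L\theta^*/2\ge1/\sqrt{27e}>1/9$. When $b>\theta^*/2$, every $\theta\in[b,g]$ satisfies

$$
\psi_T(\theta)^2\le1+\frac4{(\theta^*)^2}\le28(k+1)=28e\,L^2<81L^2.
$$

Hence $D\ge\frac19\int_b^g\psi_T$. ∎
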